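\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the edge density bounds for $H$-free graphs with unbounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic threshold $\delta_\chi(H)$ is the minimum degree density above which $H$-free graphs have bounded chromatic number. Wu and Xue determined asymptotically how many edges an $H$-free graph of unbounded chromatic number can have when its minimum degree lies below this threshold, in the two nontrivial cases $\delta_\chi(H)=\frac{2r-5}{2r-3}$ and $\delta_\chi(H)=\frac{r-3}{r-2}$, where $r=\chi(H)$.

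We give one short, self-contained proof of both bounds. We find a single edge such that the union and the intersection of the neighborhoods of its ends contain few large cliques. We then apply the Caro--Wei inequality, with weights given by the part sizes of the extremal graph. The argument needs neither Szemer\'edi's regularity lemma nor symmetrization, and it uses no embedding theorem as a black box.
\end{abstract}

\section{Introduction}

Forbidding a subgraph that contains a cycle does not bound the chromatic number of a graph, but it may do so once all degrees are large. The \textbf{chromatic threshold} measures how large they must be:
\begin{align*}
\delta_\chi(H):=\inf\{d>0:\ &\text{there is $C$ such that $\chi(G)\le C$}\\
&\text{for all $H$-free $G$ with $\delta(G)\ge d|V(G)|$}\}.
\end{align*}
The problem goes back to Erd\H{o}s and Simonovits~\cite{ES}. After work on cliques~\cite{GL,Nik,Th1}, odd cycles~\cite{Th2} and wider classes of graphs~\cite{LT,Lyle}, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} showed that every $H$ with $\chi(H)=r\ge3$ satisfies
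\[
\delta_\chi(H)\in\left\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\right\},
\]
and they characterized the graphs attaining each value. See~\cite{HL} for a survey of later work.

Kim, Liu, Shangguan, Wang, Wu and Xue~\cite{KLSWWX} described the graphs of large chromatic number whose minimum degree is close to the threshold. Wu and Xue~\cite{WX} then allowed the minimum degree to fall linearly below it, and found the largest possible edge density. When $\delta_\chi(H)=\frac{r-2}{r-1}$, the answer is the Tur\'an bound. The other two cases are the following theorems, which we reprove.

\begin{theorem}[Wu and Xue~\cite{WX}]\label{thm:1}
Suppose that $\chi(H)=r\ge3$ and $\delta_\chi(H)=\frac{2r-5}{2r-3}$. For each $\varepsilon>0$ there is $C=C(H,\varepsilon)$ with the following property. If $\frac{2r-5}{2r-2}\le\delta\le\frac{2r-5}{2r-3}$ and $G$ is an $H$-free graph on $n$ vertices with $\delta(G)\ge\delta n$ and $\chi(G)>C$, then
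\[
e(G)\le\bigl(f_1(r,\delta)+\varepsilon\bigr)n^2,
\]
where
\[
f_1(r,\delta)=
\begin{cases}
\dfrac{(-5r^2+17r-14)\delta^2+(10r^2-44r+46)\delta-5r^2+27r-36}{2}
&\text{if }\delta>\frac{5r-13}{5r-8},\\[2ex]
\dfrac{-4(r-1)\delta^2+4(2r-5)\delta+r-3}{10r-28}
&\text{if }\delta\le\frac{5r-13}{5r-8}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Wu and Xue~\cite{WX}]\label{thm:2}
Suppose that $\chi(H)=r\ge4$ and $\delta_\chi(H)=\frac{r-3}{r-2}$. For each $\varepsilon>0$ there is $C=C(H,\varepsilon)$ with the following property. If $\frac{r-3}{r-1}\le\delta\le\frac{r-3}{r-2}$ and $G$ is an $H$-free graph on $n$ vertices with $\delta(G)\ge\delta n$ and $\chi(G)>C$, then
\[
e(G)\le\bigl(f_2(r,\delta)+\varepsilon\bigr)n^2,
\]
where
\[
f_2(r,\delta)=\delta(1-\delta)+\frac{(1-\delta)^2}{4}+\frac{(r-4)\delta^2}{2(r-3)}.
\]
\end{theorem}

In particular, $\chi(G)=\omega(1)$ implies $e(G)\le(f_i(r,\delta)+o(1))n^2$, which is the form used in~\cite{WX}. Constructions given there show that both bounds are asymptotically sharp.

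The original proof starts from Szemer\'edi's regularity lemma and from embedding results in~\cite{ABGKM,KLSWWX}. For Theorem~\ref{thm:2}, these include the near-acyclic embedding result that is the hardest part of~\cite{ABGKM}. Edges of the reduced graph are then counted with two Tur\'an-type lemmas proved by Zykov symmetrization. (Li and Lu~\cite{LL} have a short inductive proof of the first of these.) Theorem~\ref{thm:1} is finished by three cases and a constrained optimization, and Theorem~\ref{thm:2} by further symmetrization and a matching argument.

Our proof has two steps, and both are shared by the two theorems. First we find an edge $uu'$ such that
\[
I=N(u)\cup N(u')\qquad\text{and}\qquad Y=N(u)\cap N(u')
\]
contain few copies of $K_{r-1}$ and $K_{r-2}$, respectively. The same lemma gives one further restriction in the setting of Theorem~\ref{thm:2}. The minimum degree enters through the identity $|I|+|Y|=d(u)+d(u')$. Then we apply a weighted Caro--Wei inequality to $G$ itself. With the right weights, it gives $f_1$ and $f_2$ directly.

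\begin{remark}
Several ingredients come from earlier work. Nested sets with these clique restrictions appear, in the reduced graph, in~\cite{KLSWWX,WX}, building on~\cite{ABGKM,Lyle}. Finding a forest by averaging over the edges of a graph of large minimum degree is an idea from~\cite{ABGKM}. The closest precedent for our first step is the work of Gishboliner and Wei~\cite{GW} on hypergraphs of chromatic threshold zero, which includes a new proof for graphs of threshold zero. From them we take the plan of attaching a relation on tuples to each tree of a forest in $H$, and then coloring $G$ according to these relations. Lemma~\ref{lem:color} is a variant of their Lemma~3.7. The additions here are the single-edge statement of Lemma~\ref{lem:edge}, which handles vertices joined to both sides of a tree and so covers all the cases at once, and the edge count by Caro--Wei weights.
\end{remark}

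\section{Preliminaries}

\paragraph{Notation.}
Throughout, $G$ has vertex set $V$ and $n=|V|$. The graph $H$ has $h$ vertices and chromatic number $r\ge3$, and we put
\[
s=r-3.
\]
We write $\one_S$ for the indicator function of a set $S$. For $w\colon V\to\mathbb R$, let $w(S)=\sum_{v\in S}w(v)$ and $\overline w=w(V)/n$. An \textbf{embedding} is an injective homomorphism. A \textbf{box} in $V^\ell$ is a product $S_1\times\dots\times S_\ell$ of subsets of $V$. An \textbf{ordered clique} is a tuple of pairwise adjacent vertices, and an \textbf{ordered edge} is such a tuple of length two.

The \textbf{decomposition family} $\mathcal M(H)$ is the set of graphs induced by two color classes of a proper $r$-coloring of $H$. The graph $H$ is \textbf{$r$-near-acyclic} if deleting $r-3$ independent sets leaves a graph that splits into an induced forest $F$ and an independent set $S$, in such a way that every odd cycle of the remaining graph has at least two vertices in $S$.

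Given an induced forest $F$ of $H$, call a vertex of $H-F$ \textbf{two-sided} if it has neighbors in both color classes of some one component of $F$. In the definition above, no vertex of $S$ is two-sided, since it would lie on an odd cycle with only one vertex in $S$.

We use the following result only to translate the hypotheses on $\delta_\chi(H)$. It is the half of the classification that comes from lower-bound constructions.

\begin{theorem}[\cite{ABGKM}]\label{thm:class}
If $\delta_\chi(H)<\frac{r-2}{r-1}$, then $\mathcal M(H)$ contains a forest. If $\delta_\chi(H)=\frac{r-3}{r-2}$, then $H$ is $r$-near-acyclic.
\end{theorem}

\subsection{Extremal graphs}\label{sec:ext}

Apart from $o(n)$ vertices, each extremal graph in~\cite{WX} is complete $(r-1)$-partite, with $s$ parts of size $yn$, one of size $xn$ and one of size $zn$. We need only the numbers $x,y,z$, which will be our weights. Put
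\[
\sigma=sy^2+x^2+z^2.
\]

In the range of Theorem~\ref{thm:1}, that is, for $\frac{2s+1}{2s+4}\le\delta\le\frac{2s+1}{2s+3}$, let
\begin{equation}\label{eq:xyz}
y=\min\Bigl\{1-\delta,\ \frac{6\delta-1}{5s+1}\Bigr\},\qquad x=2\delta-2sy,\qquad z=1-2\delta+sy.
\end{equation}
Then $sy+x+z=1$. The two ends of the range of $\delta$ say exactly that both terms in the minimum are at least $\frac{2\delta}{2s+1}$, so $x\le y$. Also $2x-y-z=6\delta-1-(5s+1)y\ge0$, so $x-z\ge y-x\ge0$. Finally $z=1-\delta-x/2\ge0$. Thus
\begin{equation}\label{eq:order}
0\le z\le x\le y\le1,\qquad 0\le 2x-y-z\le1,\qquad (2x-y-z)(1-\delta-y)=0.
\end{equation}
The first term of the minimum is the smaller one exactly when $\delta>\frac{5r-13}{5r-8}$. Substituting each value of $y$ into
\[
1-\sigma=4\delta-8\delta^2+2s(6\delta-1)y-s(5s+1)y^2
\]
gives the corresponding line in the definition of $f_1$, namely $1-\sigma=2f_1(r,\delta)$.

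In the range of Theorem~\ref{thm:2}, where $s\ge1$ and $\delta\ge\frac{s}{s+2}$, let
\begin{equation}\label{eq:xyz2}
y=\frac{\delta}{s},\qquad x=z=\frac{1-\delta}{2}.
\end{equation}
Then $0\le z\le y\le1$ and $1-\sigma=1-\delta^2/s-(1-\delta)^2/2=2f_2(r,\delta)$.

\subsection{Supersaturation}

The next lemma is a standard counting form of a theorem of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:sat}
Suppose that the box $S_1\times\dots\times S_j$ contains at least $\gamma n^j$ ordered cliques of $G$. Let $H'$ be a graph on $\ell\le h$ vertices, properly colored with colors $1,\dots,j$. Then at least $(\gamma^{h^j}-h^2/n)n^\ell$ embeddings of $H'$ in $G$ map color $i$ into $S_i$ for every $i$.
\end{lemma}

\begin{proof}
A uniform element of $V^j$ is an ordered clique in the box with probability at least $\gamma$. Replace one coordinate by $h$ independent copies, and require the event for every copy. By Jensen's inequality, the new probability is at least the $h$th power of the old one. Do this for each of the $j$ coordinates. It follows that a uniform map $V(H')\to V$ is a homomorphism of the required kind with probability at least $\gamma^{h^j}$. It fails to be injective with probability at most $h^2/n$.
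\end{proof}

\section{Auxiliary Lemmas}

We first color $G$ with boundedly many colors so that vertices of equal color have interchangeable neighborhoods, as far as one given set of tuples is concerned. Statements of this kind are forms of weak regularity~\cite{FK,LS}; compare~\cite[Lemma~3.7]{GW}. We include the standard spectral argument.

\begin{lemma}\label{lem:color}
For all $\ell\ge1$ and $\eta>0$ there is $k$ such that, for every graph $G$ and every $\B\subseteq V^\ell$, some partition of $V$ into at most $k$ classes has the following property. If $u$ and $u'$ are in the same class, then replacing a factor $N(u)$ of any box by $N(u')$ changes the number of members of $\B$ in the box by at most $\eta n^\ell$.
\end{lemma}

\begin{proof}
It is enough to treat the first factor, since we can take the common refinement of $\ell$ partitions. Give $\mathbb R^V$ the inner product $\langle f,g\rangle=\frac1n\sum_v f(v)g(v)$. Choose $\mathbf v\in V^{\ell-1}$ uniformly, let $W=\{w:(w,\mathbf v)\in\B\}$, and put $q(g)=\E\langle g,\one_W\rangle^2$. For $g=\one_{N(u)}-\one_{N(u')}$, the change in question is at most
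\[
n^\ell\,\E|\langle g,\one_W\rangle|\le n^\ell\sqrt{q(g)}.
\]

The form $q$ is positive semidefinite and has trace $\E\|\one_W\|^2\le1$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, so that $\lambda_i\le1/i$. Put $p=\lceil2/\eta^2\rceil$ and cut $[-1,1]$ into $2p$ equal intervals. Classify each vertex $u$ by the intervals containing $\langle\one_{N(u)},e_i\rangle$ for $i\le\min\{p,n\}$. There are at most $(2p)^p$ classes. If $u$ and $u'$ are in the same class, then, as $\|g\|\le1$,
\[
q(g)=\sum_i\lambda_i\langle g,e_i\rangle^2\le\frac1{p^2}+\frac{\|g\|^2}{p}\le\eta^2.\qedhere
\]
\end{proof}

The following lemma supplies all the structure that we need. It makes no assumption on degrees.

\begin{lemma}\label{lem:edge}
For every $\beta>0$ there is $C=C(H,\beta)$ such that every $H$-free graph $G$ with $\chi(G)>C$ has an edge $uu'$ with the following property. For each nonempty induced forest $F$ of $H$, at most $\beta n^{h-|F|}$ embeddings of $H-F$ in $G$ map all vertices into $N(u)\cup N(u')$ and all two-sided vertices into $N(u)\cap N(u')$.
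\end{lemma}

\begin{proof}
There are at most $L=h2^h$ pairs $(F,T)$ in which $F$ is an induced forest of $H$ and $T$ is a component of $F$. For such a pair, let $T_1,T_2$ be the color classes of $T$, one of which may be empty. Let $A_i$ be the set of vertices of $H-F$ with a neighbor in $T_i$. Say that an ordered edge $(u,u')$ of $G$ \textbf{fits} an embedding $\phi$ of $H-F$ if
\[
\phi(A_1)\subseteq N(u)\qquad\text{and}\qquad\phi(A_2)\subseteq N(u').
\]
Let $\B_{F,T}\subseteq V^{h-|F|}$ be the set of embeddings $\phi$ such that every nonempty $U\subseteq V$ spans fewer than $2h|U|$ ordered edges that fit $\phi$.

\medskip\noindent\textbf{Step 1: every embedding $\phi$ of $H-F$ lies in some $\B_{F,T}$.}
Suppose not. For each component $T$, some nonempty $U$ spans at least $2h|U|$ ordered edges that fit $\phi$. They form a bipartite graph on two copies of $U$, and this graph has a subgraph of minimum degree at least $h$. Let $P_1,P_2\subseteq V$ be the sides of that subgraph; they may overlap in $V$. Every vertex of $P_i$ is adjacent to all of $\phi(A_i)$ and has at least $h$ neighbors in $P_{3-i}$.

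Now extend $\phi$ greedily, one tree at a time, sending $T_i$ into $P_i$. Each vertex has at least $h$ possible images, and fewer than $h$ vertices have been used before it. Since $F$ is induced, the result is a copy of $H$, a contradiction.

\medskip\noindent\textbf{Step 2: choosing the edge.}
Put $\eta=\beta/((h+1)L)$ and $D=2hL/\eta$. Apply Lemma~\ref{lem:color} with this $\eta$ to each $\B_{F,T}$, and take the common refinement. It has at most $k=k(H,\beta)$ classes. If $\chi(G)>C:=k(D+1)$, then some class has chromatic number greater than $D+1$, so it contains a subgraph $J$ of minimum degree at least $D$.

The graph $J$ has at least $D|V(J)|$ ordered edges. A uniformly random one therefore fits any given member of $\B_{F,T}$ with probability at most $2h/D=\eta/L$. Divide the number of fitted members of $\B_{F,T}$ by $n^{h-|F|}$ and sum over all pairs $(F,T)$. The sum has expectation at most $\eta$. Hence some ordered edge $(u,u')$ of $J$ fits at most $\eta n^{h-|F|}$ members of $\B_{F,T}$, for every pair $(F,T)$.

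\medskip\noindent\textbf{Step 3: counting.}
Fix $F$ and put $\ell=h-|F|$. The embeddings to be counted are covered by at most $2^h$ boxes $\prod_{w\in V(H-F)}S_w$, where $S_w=N(u)\cap N(u')$ if $w$ is two-sided, and $S_w\in\{N(u),N(u')\}$ otherwise.

Fix one such box and a component $T$. A vertex that is not two-sided lies in at most one of $A_1,A_2$. So, by switching at most $h$ factors between $N(u)$ and $N(u')$, we reach a box with $S_w\subseteq N(u)$ for $w\in A_1$ and $S_w\subseteq N(u')$ for $w\in A_2$. The edge $(u,u')$ fits every embedding in the new box, so this box contains at most $\eta n^\ell$ members of $\B_{F,T}$. By Lemma~\ref{lem:color}, the original box contains at most $(h+1)\eta n^\ell$ of them. By Step~1, summing over boxes and components bounds the total by $h2^h(h+1)\eta n^\ell=\beta n^\ell$.
\end{proof}

Given $Y\subseteq I\subseteq V$, call a clique $K$ of $G$ \textbf{admissible} if
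\[
|K|\le s+2,\qquad|K\cap I|\le s+1,\qquad|K\cap Y|\le s,
\]
and, when $H$ is $r$-near-acyclic, also $|K\cap I|+|K\cap Y|\le2s$. The empty clique is admissible. An \textbf{$m$-sample} is a sequence of $m$ independent uniform vertices of $G$.

\begin{lemma}\label{lem:sample}
Suppose that $\mathcal M(H)$ contains a forest, and let $m\ge1$ be an integer. There is $C=C(H,m)$ such that every $H$-free graph $G$ with $\chi(G)>C$ has sets $Y\subseteq I\subseteq V$ with $|I|+|Y|\ge2\delta(G)$ for which an $m$-sample contains an inadmissible clique with probability at most $m^{-2}$.
\end{lemma}

\begin{proof}
Put $\gamma=m^{-r-2}/4$ and $\beta=\gamma^{h^r}/2$. Take $C\ge h^2/\beta$ large enough for Lemma~\ref{lem:edge}, and note that $n>C$. Let $uu'$ be the edge it provides, and put $I=N(u)\cup N(u')$ and $Y=N(u)\cap N(u')$. Then $|I|+|Y|=d(u)+d(u')\ge2\delta(G)$.

Every inadmissible clique contains an ordered clique in one of the boxes below, where the last row is present only if $H$ is $r$-near-acyclic. Indeed, if only the last condition for admissibility fails, then $|K\cap I|=s+1$ and $|K\cap Y|=s$.
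\begin{center}
\begin{tabular}{lll}
\toprule
box & induced forest $F$ & color classes of $H-F$\\
\midrule
$V^r$ & empty & those of an $r$-coloring of $H$\\
$I^{r-1}$ & one class of an $r$-coloring & the other $r-1$ classes\\
$Y^{r-2}$ & a forest in $\mathcal M(H)$ & the other $r-2$ classes\\
$Y^{r-3}\times I$ & the forest in the definition & the $r-3$ deleted sets, then $S$\\
\bottomrule
\end{tabular}
\end{center}
In each row, the colors of $H-F$ correspond to the factors of the box, and every two-sided vertex has a color whose factor is $Y$.

Suppose that one of these boxes, with $j$ factors, contains at least $\gamma n^j$ ordered cliques. Lemma~\ref{lem:sat} then gives more than $\beta n^{h-|F|}$ embeddings of $H-F$ that send each color into its factor. In the first row this contradicts $H$-freeness, and in the other rows it contradicts the choice of $uu'$. So ordered cliques have density less than $\gamma$ in each case, and a union bound shows that the probability in question is at most $4m^r\gamma=m^{-2}$.
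\end{proof}

Our last lemma is the inequality of Caro~\cite{Caro} and Wei~\cite{Wei}, in the weighted form found in~\cite{STY}. We run the familiar random-order proof~\cite{AS} on a sample of bounded size, so that a small density of inadmissible cliques does no harm.

\begin{lemma}\label{lem:CW}
Suppose that an $m$-sample contains an inadmissible clique with probability at most $m^{-2}$. Put $t(v)=1-d(v)/n$. Then all functions $w,c\colon V\to[0,1]$ satisfy
\begin{align}
\frac1n\sum_{v\in V}\frac{w(v)}{t(v)+1/m}&\le\max_K w(K)+\frac1m,\label{eq:CW}\\
\frac{2e(G)}{n^2}&\le1-2\overline c+\max_K\sum_{v\in K}c(v)^2+\frac2m,\label{eq:edges}
\end{align}
where the maxima are over admissible cliques.
\end{lemma}

\begin{proof}
In an $m$-sample $v_1,\dots,v_m$, keep $v_i$ if it is adjacent to all of $v_1,\dots,v_{i-1}$. The kept vertices form a clique $Q$. Since $w(Q)\le m$, we have $\E\,w(Q)\le\max_Kw(K)+1/m$. On the other hand,
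\[
\E\,w(Q)=\frac1n\sum_v w(v)\sum_{i=1}^m(1-t(v))^{i-1}
=\frac1n\sum_v w(v)\,\frac{1-(1-t(v))^m}{t(v)}.
\]
As $(1-t)^m\le1/(1+mt)$ for $0<t\le1$, the last fraction is at least $1/(t(v)+1/m)$. This proves~\eqref{eq:CW}. For~\eqref{eq:edges}, take $w=c^2$, and use $c^2/a\ge2c-a$ with $a=t+1/m$, together with $\overline t=1-2e(G)/n^2$.
\end{proof}

\section{Proofs of main results}

In both theorems, $\mathcal M(H)$ contains a forest by Theorem~\ref{thm:class}. Put $m=\lceil r/\varepsilon\rceil$ and take $C$ from Lemma~\ref{lem:sample}. For $G$ as in either theorem, we obtain sets $Y\subseteq I$ for which \eqref{eq:CW} and \eqref{eq:edges} hold and
\begin{equation}\label{eq:size}
|I|+|Y|\ge2\delta n.
\end{equation}
It remains to choose the function $c$.

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
Since $t(v)\le1-\delta$ for every $v$, inequality~\eqref{eq:CW} with $w=\one_Y$ gives
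\begin{equation}\label{eq:Y}
\frac{|Y|}{n}\le\Bigl(s+\frac1m\Bigr)\Bigl(1-\delta+\frac1m\Bigr)\le s(1-\delta)+\frac{r-1}{m}.
\end{equation}
Take $x,y,z$ from~\eqref{eq:xyz}. Let $c$ equal $y$ on $Y$, $x$ on $I\setminus Y$, and $z$ on $V\setminus I$. As $0\le z\le x\le y$, every admissible clique $K$ satisfies
\[
\sum_{v\in K}c(v)^2=z^2|K|+(x^2-z^2)|K\cap I|+(y^2-x^2)|K\cap Y|\le z^2+x^2+sy^2=\sigma.
\]
By \eqref{eq:order}, \eqref{eq:size} and \eqref{eq:Y},
\begin{align*}
\overline c&=z+(x-z)\frac{|I|+|Y|}{n}-(2x-y-z)\frac{|Y|}{n}\\
&\ge z+2\delta(x-z)-(2x-y-z)sy-\frac{r-1}{m}\\
&=z(1-x-sy)+x^2+sy^2-\frac{r-1}{m}=\sigma-\frac{r-1}{m}.
\end{align*}
Here the last identity in~\eqref{eq:order} allowed us to replace $1-\delta$ by $y$, and the final line uses $2\delta=x+2sy$ and $sy+x+z=1$. Now~\eqref{eq:edges} gives
\[
\frac{e(G)}{n^2}\le\frac{1-\sigma}{2}+\frac rm\le f_1(r,\delta)+\varepsilon.\qedhere
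\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
By Theorem~\ref{thm:class}, $H$ is $r$-near-acyclic. So the function $g=(\one_I+\one_Y)/2$ satisfies $g(K)\le s$ for every admissible clique $K$, while $\overline g\ge\delta$ by~\eqref{eq:size}. Take $y,z$ from~\eqref{eq:xyz2} and let $c=z+(y-z)g$. By convexity $c^2\le z^2+(y^2-z^2)g$, so every admissible clique $K$ satisfies
\[
\sum_{v\in K}c(v)^2\le(s+2)z^2+s(y^2-z^2)=\sigma.
\]
Also $\overline c\ge z(1-\delta)+y\delta=2z^2+sy^2=\sigma$. Now~\eqref{eq:edges} gives
\[
\frac{e(G)}{n^2}\le\frac{1-\sigma}{2}+\frac1m\le f_2(r,\delta)+\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
For fixed $H$, the parameters $\gamma$, $\beta$ and $\eta$ are polynomial in $\varepsilon$. Hence, as $\varepsilon\to0$, both theorems hold with $C=\exp(\varepsilon^{-O_H(1)})$.

The lemmas also recover the two nontrivial upper bounds of~\cite{ABGKM}. If $\mathcal M(H)$ contains a forest, then \eqref{eq:CW} with $w=(\one_I+\one_Y)/2$ gives $\delta\le(1-\delta+\frac1m)(s+\frac12+\frac1m)$. The term $\frac12$ disappears when $H$ is $r$-near-acyclic. Letting $m\to\infty$ yields $\delta_\chi(H)\le\frac{2r-5}{2r-3}$ and $\delta_\chi(H)\le\frac{r-3}{r-2}$, respectively.
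\end{remark}

\end{document}
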